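\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ZZp}{\mathbf{Z}_p}
\newcommand{\QQp}{\mathbf{Q}_p}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\FFp}{\mathbf{F}_p}
\newcommand{\FFpb}{\overline{\mathbf{F}}_p}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gMb}{\overline{\mathfrak{M}}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
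\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\begin{document}

\title{A short proof of the explicit description of Serre weights over a ramified base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinmetz described the Serre weights of a reducible two-dimensional mod $p$ representation of a $p$-adic Galois group by means of local class field theory and the Artin--Hasse exponential. His proof rests on the Gee--Liu--Savitt classification of reductions of pseudo-Barsotti--Tate representations. We give a shorter proof which needs no such classification and treats all primes alike. In its place we prove one divisibility for the Frobenius of a Breuil--Kisin module. We also obtain a closed formula for the indexing set in Steinmetz's description.
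\end{abstract}

\maketitle

\section{Introduction}

Suppose that $F$ is a totally real field and that $\rho\colon G_F\to\GL_2(\FFpb)$ is modular. The recipes of \cite{bdj10,blgg13} predict the weights of $\rho$ from its restrictions to $G_K$, where $K$ runs over the completions of $F$ above $p$. These recipes are explicit unless the restriction is a non-split extension of a character $\chi_2$ by a character $\chi_1$. In that case a Serre weight $V$ is predicted when the extension class lies in a set $L_V\subseteq H^1(G_K,\FFpb(\chi_1\chi_2^{-1}))$, defined by reducing crystalline extensions.

Steinmetz \cite{ste22} uses the Artin--Hasse exponential to construct classes $c_\alpha$ in this cohomology group, indexed by a finite set $W$. He then defines a subset $J_V^\AH\subseteq W$ and a space $L_V^\AH$ which is, up to at most two further basis vectors, the span of the $c_\alpha$ with $\alpha\in J_V^\AH$ (see Defns.~\ref{defn:J} and \ref{defn:LAH}). Our aim is a simpler proof of his main theorem.

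\begin{thmx}[Steinmetz]\label{thm:A}
Let $p$ be any prime and $K/\QQp$ any finite extension. For all $V,\chi_1,\chi_2$ such that $L_V$ is non-empty,
\[
L_V=L_V^\AH.
\]
\end{thmx}

Non-emptiness is the standing assumption under which $L_V^\AH$ is defined. As in \cite{ste22}, the theorem makes the global result of \cite{gls15} explicit.

The idea of the proof is to look for a bound on the classes in $L_V$ instead of a normal form. Each class is given by an Artin--Schreier equation $\varphi(H)-H=h$, and we show that the components of $h$ have poles of order at most certain rational numbers $\gamma_i$ (see \S\ref{subsec:integers}). Here $i\in\ZZ/f\ZZ$, where $f$ is the residue degree of $K$. This bound gives $L_V\subseteq L_V^\AH$, and the Bloch--Kato dimension formula gives equality. If we write the elements of $W$ as pairs $(i,\nu)$, as in \S\ref{sec:bases}, the same numbers give a direct formula for $J_V^\AH$, of the kind asked for in \cite[\S1.1]{ste22}.

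\begin{thmx}\label{thm:B}
We have $J_V^\AH=\{(i,\nu)\in W\mid \nu\le\max_{0\le j<f}p^{-j}\gamma_{i+j}\}$.
\end{thmx}

\subsection{Earlier work and outline of the paper}

For $K/\QQp$ unramified, Theorem \ref{thm:A} was conjectured by Demb\'el\'e, Diamond and Roberts \cite{ddr16} and proved by Calegari, Emerton, Gee and Mavrides \cite{cegm17}. Steinmetz extended their method to all $K$. His proof takes from \cite{gls15} a normal form for the \'etale $\varphi$-modules of classes in $L_V$, its uniqueness, the fact that every normal form occurs, and the injectivity on $L_V$ of restriction to a Kummer tower. It needs Wang's version \cite{wan17} of these results when $p=2$, with a special choice of uniformiser, and in the cyclotomic case it needs a theorem from \cite{ste20} on peu ramifi\'ees classes. Bartlett and Steinmetz \cite{bs22} later gave a Kummer-theoretic description of $L_V$ for $p>2$, which yields a second proof for unramified $K$. That proof also starts from \cite{gls15}, and uses the formulas of Abrashkin and Br\"uckner--Vostokov.

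We use none of these results. From integral $p$-adic Hodge theory we quote only Theorem \ref{thm:BK}, which lists properties common to the Breuil--Kisin modules of all crystalline representations; such properties are also the starting point of \cite{gls14,gls15}. The one step that we keep from \cite{cegm17,ste22} is the evaluation of Artin--Schreier classes on Artin--Hasse units by Schmid's formula (Lemma \ref{lem:pairing}).

After fixing notation in \S\ref{sec:background}, we read off the basis in \S\ref{sec:bases} from the classical structure of the unit group. The main argument is in \S\ref{sec:weights}, and its key step is Proposition \ref{prop:key}. The statement of that proposition is a small part of \cite[Thm.~2.4.1]{gls15}; our contribution is its direct proof and the observation that it suffices. The principle that the Galois action constrains the Frobenius comes from \cite{gls14,gls15}, and is developed in \cite{bar20a,bar20b} and, by prismatic and Sen-theoretic methods, in \cite{bgk26,gl24}. Describing a cocycle on all of $G_K$ by an Artin--Schreier congruence, as in Proposition \ref{prop:AS}(3), is an idea of Abrashkin \cite{abr97} which was applied to Serre weights in \cite{bs22}. That paper also has a Kummer-theoretic counterpart of our pole bound. The dimension count and the twisting argument at the end are standard; compare \cite[\S9]{gls14}.

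\section{Background and notation}\label{sec:background}

\subsection{Notation}

Let $K/\QQp$ be finite, with ramification index $e$ and residue field $k$ of order $q=p^f$. Label the embeddings $\overline\tau_i\colon k\to\FFpb$ by $i\in\ZZ/f\ZZ$ so that $\overline\tau_{i+1}^p=\overline\tau_i$, and let $\tau_{i,0},\dots,\tau_{i,e-1}\colon K\to\overline{\mathbf Q}_p$ be the embeddings above $\overline\tau_i$. We write $\omega_i\colon I_K\to\FFpb^\times$ for the fundamental character attached to $\overline\tau_i$. The cyclotomic character $\epsilon$ has Hodge--Tate weight $1$, and $\overline\epsilon$ is its reduction.

For $a\in\ZZ^f$ put $\Omega_i(a):=\frac1{q-1}\sum_{j=0}^{f-1}p^ja_{i-j}$. Then
\begin{equation}\label{eqn:Omega}
p\,\Omega_{i-1}(a)-\Omega_i(a)=a_i\qquad\text{and}\qquad\prod_j\omega_j^{a_j}=\omega_i^{(q-1)\Omega_i(a)},
\end{equation}
and $\Omega(a)$ is the only periodic solution of this recurrence. Two tuples $a,a'$ give the same character of $I_K$ exactly when $\Omega(a')-\Omega(a)\in\ZZ^f$.

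We let $\O$ be the ring of integers of a sufficiently large finite extension of $\QQp$, with uniformiser $\varpi$ and residue field $\FF$, and we enlarge it freely.

\subsection{The distinguished subspace}

Fix characters $\chi_1,\chi_2\colon G_K\to\FFpb^\times$ and put $\chi:=\chi_1\chi_2^{-1}$. For a general Serre weight, both sides of Theorem \ref{thm:A} are obtained by twisting from the case
\[
V=\bigotimes_i\mathrm{Sym}^{r_i-1}k^2\otimes_{k,\overline\tau_i}\FFpb,\qquad 1\le r_i\le p,
\]
so we take $V$ of this form. A two-dimensional crystalline representation is \textbf{pseudo-Barsotti--Tate} of weight $\{r_i\}$ if its Hodge--Tate weights are $\{0,r_i\}$ at $\tau_{i,0}$ and $\{0,1\}$ at $\tau_{i,j}$ for $j>0$.

\begin{defn}
The set $L_V\subseteq H^1(G_K,\FFpb(\chi))$ consists of the classes of those cocycles $c$ for which $\chi_2\otimes\left(\begin{smallmatrix}\chi&c\\0&1\end{smallmatrix}\right)$ is the reduction of an upper triangular pseudo-Barsotti--Tate representation of weight $\{r_i\}$.
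\end{defn}

By Lubin--Tate theory, a mod $p$ character has a crystalline lift with labelled weights $h_{i,j}$ if and only if its restriction to $I_K$ is $\prod_{i,j}\omega_i^{h_{i,j}}$. We assume throughout that $L_V\neq\varnothing$. Then $\chi_1\chi_2|_{I_K}=\prod_i\omega_i^{r_i+e-1}$, and the following set is non-empty:
\[
\mathcal S:=\Bigl\{a\in\ZZ^f\Bigm|\chi_2|_{I_K}=\prod_i\omega_i^{a_i}\text{ and }a_i\in[0,e-1]\cup[r_i,r_i+e-1]\text{ for all }i\Bigr\}.
\]

\section{Explicit bases from the unit group}\label{sec:bases}

Choose $M=L(\pi)$ with $\chi|_{G_M}$ trivial, where $L/K$ is unramified of degree prime to $p$, and $\pi_0:=\pi^{e_M}$ is a uniformiser of $K$ for some $e_M\mid q-1$. Any uniformiser is allowed, also when $p=2$. Let $l$ be the residue field of $M$. The group $\Delta:=\Gal(M/K)$ is abelian of order prime to $p$. So restriction to $G_M$ and the Artin map identify $H^1(G_K,\FFpb(\chi))$ with the dual of the $\chi$-eigenspace $U_\chi$ of $M^\times\otimes\FFpb$. We write $\langle\cdot,\cdot\rangle$ for the pairing of $\Hom(G_M,\FFpb)$ with $M^\times\otimes\FFpb$.

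Let $E(X)=\exp(\sum_{j\ge0}X^{p^j}/p^j)\in\ZZp[[X]]$ be the Artin--Hasse exponential. For $m\ge1$ the map
\[
\varepsilon_m\colon l\to M^\times\otimes\FFp,\qquad a\mapsto E([a]\pi^m)
\]
is additive \cite[Lem.~4.1]{ddr16}. Indeed, if $[a]+[b]-[a+b]=\sum_{n\ge1}p^n[a_n]$, then taking logarithms shows that $E([a]X)E([b]X)/E([a+b]X)=\prod_{n\ge1}E([a_n]X)^{p^n}$. The map is $\Delta$-equivariant when its source is regarded as $l\pi^m:=\pi^m\O_M/\pi^{m+1}\O_M$. We extend it $\FFpb$-linearly.

The representation $l\pi^m\otimes_{k,\overline\tau_i}\FFpb$ of $\Delta$ is the regular representation of $\Gal(l/k)$ twisted by a character extending $\omega_i^{(q-1)m/e_M}$. It therefore contains $\chi$ once if $\chi|_{I_K}=\omega_i^{(q-1)m/e_M}$, and otherwise not at all. Put
\[
W:=\Bigl\{(i,\nu)\in\ZZ/f\ZZ\times\tfrac1{q-1}\ZZ\Bigm|0<\nu<\tfrac{ep}{p-1},\ \ p\nmid(q-1)\nu,\ \ \chi|_{I_K}=\omega_i^{(q-1)\nu}\Bigr\}.
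\]
For $\alpha=(i,\nu)\in W$ the number $m=e_M\nu$ is an integer, since $\chi^{e_M}$ is unramified, and it is prime to $p$. Let $\lambda_\alpha\pi^m$ span the $\chi$-eigenspace of $l\pi^m\otimes_{k,\overline\tau_i}\FFpb$, and define $u_\alpha:=\varepsilon_m(\lambda_\alpha)$. Put $u_{\mathrm{triv}}:=\pi\otimes1$ and $e^*:=pee_M/(p-1)$. Write $\overline U_m$ for the image of $1+\pi^m\O_M$ in $M^\times\otimes\FFp$. If $\chi=\overline\epsilon$, let $u_{\mathrm{cyc}}$ be a non-zero element of $\overline U_{e^*}\otimes\FFpb$.

\begin{prop}\label{prop:basis}
The $u_\alpha$ for $\alpha\in W$, together with $u_{\mathrm{triv}}$ if $\chi=1$ and $u_{\mathrm{cyc}}$ if $\chi=\overline\epsilon$, form a basis of $U_\chi$.
\end{prop}

\begin{proof}
We recall the structure of $M^\times\otimes\FFp$ from \cite[Ch.~I, \S\S5--6]{fv02}. Its quotient by $\overline U_1$ has basis $\pi$. For $0<m<e^*$ the quotient $\overline U_m/\overline U_{m+1}$ is $l\pi^m$ if $p\nmid m$, and is zero otherwise. The remaining subgroup $Z:=\overline U_{\lceil e^*\rceil}$ is zero unless $\mu_p\subset M$. In that case Kummer theory identifies it with the line of unramified classes in $H^1(G_M,\mu_p)$, on which $\Delta$ acts by $\overline\epsilon$. Since $E(X)\equiv1+X\bmod X^2$, the maps $\varepsilon_m$ split this filtration:
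\[
M^\times\otimes\FFp=\langle\pi\rangle\oplus\bigoplus_{0<m<e^*,\ p\nmid m}\varepsilon_m(l\pi^m)\oplus Z.
\]
The class of $\pi$ is fixed by $\Delta$, because roots of unity of order prime to $p$ are $p$-th powers. Now extend scalars and take $\chi$-eigenspaces.
\end{proof}

We denote the dual basis of $H^1(G_K,\FFpb(\chi))$ by $c_\alpha$, $c_\ur$, $c_{\mathrm{tr}}$. It is the basis of \cite[\S3]{ste22}, where our $(i,\nu)$ is written $(m,k)$ with $m=(q-1)\nu$ and $i=i_m+kf'$.

\section{Explicit Serre weights from a bound on poles}\label{sec:weights}

\subsection{The numbers \texorpdfstring{$t_i,s_i,\gamma_i$}{t, s, gamma}}\label{subsec:integers}

To any $t'\in\ZZ^f$ we attach
\[
s_i':=r_i+e-1-t_i',\qquad\beta_i':=\Omega_i(s'-t'),\qquad
\delta_i':=\begin{cases}r_i&\text{if }t_i'<r_i,\\0&\text{if }t_i'\ge r_i,\end{cases}\qquad
\gamma_i':=\beta_i'+s_i'-\delta_i'.
\]
The condition $t_i'\in[0,e-1]\cup[r_i,r_i+e-1]$ says that $t_i'\ge0$ and $s_i'\ge\delta_i'$. We drop the primes for the tuple $t$ of the next lemma (compare \cite[\S5.3]{gls15}).

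\begin{lem}\label{lem:least}
There is a unique $t\in\mathcal S$ such that $\Omega_i(t)\le\Omega_i(t')$ for all $i$ and all $t'\in\mathcal S$. Moreover, $\gamma_i'\le\gamma_i$ for all $i$ and all $t'\in\mathcal S$.
\end{lem}

\begin{proof}
Given $a,a'\in\mathcal S$, define $a''\in\ZZ^f$ by $\Omega_i(a'')=\min(\Omega_i(a),\Omega_i(a'))$. By \eqref{eqn:Omega}, $a_i''$ is $a_i$ or $a_i'$ unless, after possibly exchanging $a$ and $a'$, we have $\Omega_{i-1}(a)<\Omega_{i-1}(a')$ and $\Omega_i(a')<\Omega_i(a)$. In that case $0\le a_i<a_i''\le a_i'-p\le e-1$. Hence $a''\in\mathcal S$, and $t$ exists because $\mathcal S$ is finite.

For $t'\in\mathcal S$ put $\ell_i:=\Omega_i(t')-\Omega_i(t)\in\ZZ_{\ge0}$. Then $t_i'-t_i=p\ell_{i-1}-\ell_i$ and $\beta_i'=\beta_i-2\ell_i$, so
\[
\gamma_i-\gamma_i'=\ell_i+p\ell_{i-1}-(\delta_i-\delta_i').
\]
If $\delta_i>\delta_i'$, then $t_i'>t_i$ and so $\ell_{i-1}\ge1$. As $\delta_i\le p$, the right-hand side is never negative.
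\end{proof}

\begin{rem}
This is the tuple $t$ of \cite[\S4.1.3]{ste22}. There one writes $\chi_2|_{I_K}=\prod_i\omega_i^{m_i}$ with $0\le\Omega_i(m)<1$ for all $i$, and takes the $a\in\mathcal S$ for which $\Omega(a)-\Omega(m)$ is the indicator function of the smallest possible set. Since $\Omega(t)\ge0$, the integer vector $\Omega(t)-\Omega(m)$ lies between $0$ and that indicator function. So $t=a$.
\end{rem}

\subsection{Reductions of pseudo-Barsotti--Tate representations}

Let $C$ be the completion of $\overline K$, let $C^\flat$ be its tilt, and let $\mathfrak m^\flat$ be the maximal ideal of $\O_{C^\flat}$. Put $\Ainf:=W(\O_{C^\flat})$. Fix compatible roots $\pi^{1/p^n}$ and let $v\in\O_{C^\flat}$ be the element they define. We write $u$ both for $v^{e_M}$ and for its Teichm\"uller lift. Put $K_\infty:=\bigcup_nK(\pi^{e_M/p^n})$ and $\gS:=W(k)[[u]]\subset\Ainf$.

The Eisenstein polynomial $P(u)\in W(k)[u]$ of $\pi_0$ generates the kernel of $\Ainf\to\O_C$. For a generator $\zeta$ of $\ZZp(1)\subset\O_{C^\flat}^\times$ put $\mu:=[\zeta]-1$. Then $\mu$ is a unit multiple of $\varphi^{-1}(\mu)P(u)$. The element $\varphi^{-1}(\mu)$ maps to $\zeta_p-1\neq0$ in $\O_C$, and to a unit multiple of $u^{e/(p-1)}$ in $\O_{C^\flat}$.

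For a module over $W(k)\otimes_{\ZZp}\O$, a subscript $i$ denotes the component on which $W(k)$ acts through $\tau_{i,0}$. Frobenius maps the component $i-1$ to the component $i$, and $G_K$ preserves each component.

\begin{thm}\label{thm:BK}
Let $T$ be a stable $\O$-lattice in a crystalline representation of $G_K$ with non-negative Hodge--Tate weights. There is a $\varphi$-stable finite free $\gS\otimes_{\ZZp}\O$-submodule $\gM\subset W(C^\flat)\otimes_{\ZZp}T^\vee$ with the following properties.
\begin{enumerate}
\item It is a lattice in Fontaine's \'etale $\varphi$-module of $T^\vee|_{G_{K_\infty}}$. In particular, $W(C^\flat)\otimes_\gS\gM=W(C^\flat)\otimes_{\ZZp}T^\vee$, and $\gMb:=\gM/\varpi$ satisfies $\gMb[1/u]=\bigl(k((u))^{\mathrm{sep}}\otimes_{\FFp}T^\vee/\varpi\bigr)^{G_{K_\infty}}$.
\item The matrix over $\O[[u]]$ of $\varphi\colon\gM_{i-1}\to\gM_i$ has determinant dividing a power of $P(u)$. The exponents of its elementary divisors at the prime $u-\tau_{i,j}(\pi_0)$ are the Hodge--Tate weights of $T$ at $\tau_{i,j}$.
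\item For all $g\in G_K$ we have $(g-1)\gM\subseteq u\varphi^{-1}(\mu)\Ainf\otimes_\gS\gM$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) are due to Kisin \cite{kis06}, and (3) goes back to \cite{gls14}. For all $p$ and all uniformisers, see \cite[Prop.~2.1.10 and Thm.~2.1.12]{bar20a}.
\end{proof}

\begin{prop}\label{prop:key}
Suppose that $T$ is pseudo-Barsotti--Tate of weight $\{r_i\}$. For each $i$ there is an element $m\in\gMb_{i-1}$, not divisible by $u$, such that $\varphi(m)\in u^{r_i}\gMb_i$.
\end{prop}

\begin{proof}
Put $x:=u-\tau_{i,0}(\pi_0)$ and $A:=(\Ainf\otimes_{\ZZp}\O)_i$. In $A/\varpi=\O_{C^\flat}\otimes_k\FF$ the element $x$ becomes $u$, which is neither a unit nor a zero divisor. In particular, each $A/x^j$ is $\varpi$-torsion free.

Choose $g\in G_K$ moving $\pi^{e_M/p}$. Then $gu=[\zeta]u$ for a generator $\zeta$ of $\ZZp(1)$, which we use to define $\mu$. Since $x$ divides $P(u)$,
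\[
gx-x=u\mu=\kappa x\qquad\text{with }\kappa\in uA.
\]
Up to a unit, $\kappa$ is the product of $u\varphi^{-1}(\mu)$, which is non-zero in $C=\Ainf[1/p]/P(u)$, and of $P(u)/x$, which does not vanish at $x=0$. So $\kappa$ is a unit in $A[1/p]/x$, and hence in each $A[1/p]/x^j$.

By Theorem \ref{thm:BK}(2), the matrix of $\varphi$ has rank one over $\O[[u]]/x=\O$. After a constant change of basis, $\gM_{i-1}$ therefore has a basis $m_1,m_2$ such that $n_1:=\varphi(m_1)$ is divisible by $x$ and $n_2:=\varphi(m_2)$ is not. Also $n_1\wedge n_2$ is divisible by $x^{r_i}$. Put $N:=An_1+An_2$. Applying $\varphi$ to Theorem \ref{thm:BK}(3) gives
\begin{equation}\label{eqn:small}
(g-1)n_1,\ (g-1)n_2\in u^p\mu N=\kappa x\,u^{p-1}N.
\end{equation}

We claim that for $1\le j\le r_i$ there is $z\in\varpi\O[u]$ with $n:=n_1+zn_2\in x^j\gM_i$. The case $j=r_i$ proves the proposition, with $m$ the reduction of $m_1$. For $j=1$ take $z=0$. Suppose that $z$ is given for some $j<r_i$; note that $j\le p-1$. As $x^{j+1}$ divides $n\wedge n_2$, there is $\lambda\in\O[1/p]$ with
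\[
n\equiv\lambda x^jn_2\pmod{x^{j+1}\gM_i[1/p]}.
\]
It suffices to prove that $\lambda\in\varpi\O$, for then we may replace $z$ by $z-\lambda x^j$.

We compute $(g-1)n$ in two ways in $(A[1/p]/x^{j+1})\otimes_{\O[[u]]}\gM_i$, on which $g$ acts by Theorem \ref{thm:BK}(3). First, $gx=(1+\kappa)x$ and $gn_2\equiv n_2\bmod x$, so
\[
(g-1)n=\lambda\bigl((1+\kappa)^j-1\bigr)x^jn_2=\kappa\lambda b\,x^jn_2\qquad\text{with }b\in j+uA.
\]
Secondly, $gz-z\in\varpi\kappa xA$, so \eqref{eqn:small} gives
\[
(g-1)n=(g-1)n_1+g(z)(g-1)n_2+(gz-z)n_2\in\kappa x\,(u^{p-1},\varpi)N.
\]
Here $u^{p-1}\in(x^j,\varpi)$, while $N=An+An_2$ and $xn\equiv0\bmod x^{j+1}$. Hence $(g-1)n=\kappa\varpi a\,xn_2$ for some $a\in A$.

Both $\kappa$ and one coordinate of $n_2$ are units in $A[1/p]/x^{j+1}$. Comparing the two expressions, we get $\lambda bx^j=\varpi ax$ in that ring. Suppose that $\lambda\notin\varpi\O$. Then $\varpi/\lambda\in\varpi\O$, and the equation $bx^j=(\varpi/\lambda)ax$ holds in the subring $A/x^{j+1}$. Reducing modulo $\varpi$ gives $ju^j\in u^{j+1}(A/\varpi)$. This is impossible, as $0<j<p$.
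\end{proof}

\subsection{Artin--Schreier equations}

Put $M_n:=M(\pi^{1/p^n})$ and $M_\infty:=\bigcup_nM_n$. By the theory of the field of norms \cite{win83}, the action on $k((u))^{\mathrm{sep}}\subset C^\flat$ identifies $G_{M_\infty}$ with $G_{l((v))}$. Let $R:=C^\flat\otimes_{\FFp}\FF$ and $R^+:=\O_{C^\flat}\otimes_{\FFp}\FF$, with $\varphi$ and $G_K$ acting on the first factor.

\begin{prop}\label{prop:AS}
Let $c$ be a cocycle whose class lies in $L_V$. There is $H\in k((u))^{\mathrm{sep}}\otimes_{\FFp}\FF$ with the following properties.
\begin{enumerate}
\item We have $c(g)=H-\chi(g)gH$ for all $g\in G_{K_\infty}$.
\item The element $h:=\varphi(H)-H$ lies in $l((v))\otimes_{\FFp}\FF$, and $h_i\in u^{-\gamma_i}R_i^+$ for all $i$.
\item If $\chi_2$ is ramified or some $r_i<p$, then $c(g)\equiv H-\chi(g)gH\bmod\mathfrak m^\flat R^+$ for all $g\in G_K$.
\end{enumerate}
\end{prop}

\begin{proof}
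Let $T$ be a pseudo-Barsotti--Tate lift giving rise to $c$. As $T^\vee\cong T\otimes(\det T)^{-1}$, the space $T^\vee/\varpi$ has a basis $w_1,w_2$ with
\[
gw_1=\chi_2(g)^{-1}w_1,\qquad gw_2=\chi_1(g)^{-1}\bigl(w_2+c(g)w_1\bigr).
\]
By Theorem \ref{thm:BK}(1) and Hilbert's Theorem 90, $\gMb_i\cap R_iw_1$ is a saturated submodule of rank one. So $\gMb_i$ has a basis
\[
\be_i=a_iw_1,\qquad\bff_i=b_i(w_2+H_iw_1),
\]
where $a_i,b_i\in R_i^\times$ and $H=(H_i)\in k((u))^{\mathrm{sep}}\otimes\FF$. In these bases the matrix of $\varphi\colon\gMb_{i-1}\to\gMb_i$ is triangular. By Theorem \ref{thm:BK}(2), its diagonal entries are unit multiples of $u^{t_i'}$ and $u^{s_i'}$ with $t_i'+s_i'=r_i+e-1$. We use the notation of \S\ref{subsec:integers} for this tuple $t'$.

We may choose the $\bff_i$ so that, for all $i$,
\begin{equation}\label{eqn:divisible}
\varphi(\bff_{i-1})\in u^{\delta_i'}\gMb_i.
\end{equation}
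Indeed, suppose that $t_i'<r_i$, and write the element of Proposition \ref{prop:key} as $m=y\be_{i-1}+y'\bff_{i-1}$. If $u$ divided $y'$, then $y$ would be a unit, and $\varphi(m)\equiv\varphi(y)\varphi(\be_{i-1})\bmod u^p$ would not be divisible by $u^{r_i}$. So $y'$ is a unit, and we replace $\bff_{i-1}$ by $m$.

The ring $R$ is a product of copies of $C^\flat$, permuted cyclically by $\varphi$. Up to units of $R_i^+$ we have $\varphi(a_{i-1})=u^{t_i'}a_i$ and $\varphi(b_{i-1})=u^{s_i'}b_i$. Taking valuations in each factor and using \eqref{eqn:Omega}, we find
\begin{equation}\label{eqn:valuations}
a_i\in u^{\Omega_i(t')}(R_i^+)^\times,\qquad b_i\in u^{\Omega_i(s')}(R_i^+)^\times.
\end{equation}
An element $g\in G_{K_\infty}\cap I_K$ fixes $\be_i$ and acts trivially on $R^+/\mathfrak m^\flat R^+$. Hence $\chi_2(g)=ga_i/a_i=\omega_i(g)^{(q-1)\Omega_i(t')}$. Such elements surject onto tame inertia, so $\chi_2|_{I_K}=\prod_i\omega_i^{t_i'}$. Since \eqref{eqn:divisible} gives $s_i'\ge\delta_i'$, we conclude that $t'\in\mathcal S$.

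All three assertions now follow from the identities
\begin{align}
\bff_i\wedge\varphi(\bff_{i-1})&=\frac{\varphi(b_{i-1})}{a_i}\,h_i\cdot\bff_i\wedge\be_i,\label{eqn:wedge-phi}\\
\bff_i\wedge g\bff_i&=\frac{g(b_i)}{\chi_1(g)a_i}\,\bigl(c(g)+\chi(g)gH_i-H_i\bigr)\cdot\bff_i\wedge\be_i\qquad(g\in G_K).\label{eqn:wedge-g}
\end{align}
For $g\in G_{K_\infty}$ the left-hand side of \eqref{eqn:wedge-g} vanishes, which proves (1). It follows that $G_{M_\infty}$ fixes $h$, so $h\in l((v))\otimes\FF$. By \eqref{eqn:divisible}, \eqref{eqn:valuations} and \eqref{eqn:wedge-phi}, we have $h_i\in u^{\delta_i'-s_i'-\beta_i'}R_i^+=u^{-\gamma_i'}R_i^+$. Lemma \ref{lem:least} now gives (2).

Finally, Theorem \ref{thm:BK}(3) gives $g\bff_i-\bff_i\in u^{1+e/(p-1)}R_i^+\gMb_i$. So \eqref{eqn:valuations} and \eqref{eqn:wedge-g} show that
\[
c(g)+\chi(g)gH_i-H_i\in u^{1+e/(p-1)-\beta_i'}R_i^+.
\]
We have $s_j'-t_j'=r_j+e-1-2t_j'\le p+e-1$ for all $j$, and hence $\beta_i'\le1+e/(p-1)$. Equality forces $r_j=p$ and $t_j'=0$ for all $j$, in which case $\chi_2$ is unramified. This proves (3).
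\end{proof}

\subsection{The explicit basis of \texorpdfstring{$L_V$}{LV}}

To evaluate these classes we use two classical facts.
\begin{itemize}
\item The field of norms is compatible with the Artin map (\cite{win83}, \cite[Lem.~3.1.5]{cegm17}). Suppose that the units $y_n\in\O_{M_n}^\times$ are norm-compatible and that $(y_n\bmod p)_n$ is an element $y\in l[[v]]\subset\O_{C^\flat}=\varprojlim\O_C/p$. Then $G_{l((v))}^{\mathrm{ab}}\to G_M^{\mathrm{ab}}$ sends $\Art(y)$ to $\Art(y_0)$.
\item Schmid's formula \cite[Ch.~XIV, \S5]{ser79}: if $Y^p-Y=w\in l((v))$ and $y\in l((v))^\times$, then $\Art(y)Y-Y=\pm\Tr_{l/\FFp}\Res(w\,dy/y)$. The sign depends only on the normalisation of $\Art$.
\end{itemize}

\begin{lem}[{cf.~\cite[\S3.5]{cegm17}}]\label{lem:pairing}
Let $c$ and $h=\sum_nh^{(n)}v^n$ be as in Proposition \ref{prop:AS}, with $h^{(n)}\in l\otimes\FF$. For $\lambda\in l\otimes\FFpb$ and $m\ge1$ prime to $p$,
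\[
\langle c,\varepsilon_m(\lambda)\rangle=\pm m\sum_{j\ge0}\Tr_{l\otimes\FFpb/\FFpb}\bigl(\varphi^j(\lambda)\,h^{(-mp^j)}\bigr).
\]
\end{lem}

\begin{proof}
By linearity we may take $\lambda=a\in l$. Taking logarithms gives $\prod_{\xi^p=1}E(\xi X)=E(X^p)$. So the units $y_n=E([a^{1/p^n}]\pi^{m/p^n})$ are norm-compatible. They define $y=E(av^m)$, for which $dy/y=m\sum_j(av^m)^{p^j}dv/v$. On $G_{M_\infty}$ we have $c(g)=H-gH$. Now apply the two facts above to the coordinates of $H$ in an $\FFp$-basis of $\FF$.
\end{proof}

The next two definitions are those of \cite[\S4]{ste22}, whose constant $\xi_i$ is our $(q-1)(\beta_i+s_i)$.

\begin{defn}\label{defn:J}
Let $\mathcal I_i$ be the set of integers in $[\delta_i,s_i-1]$, with $t_i$ adjoined if $t_i<r_i$. Let $J_V^\AH$ be the set of $(i,\nu)\in W$ such that $\beta_{i+j}+s_{i+j}-p^j\nu\in\mathcal I_{i+j}$ for some $j\ge0$.
\end{defn}

\begin{defn}\label{defn:LAH}
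The \textbf{exceptional case} is the one in which $\chi=\overline\epsilon$, $\chi_2$ is unramified and all $r_i=p$. In this case $L_V^\AH:=H^1(G_K,\FFpb(\chi))$. Otherwise $L_V^\AH$ is spanned by the $c_\alpha$ with $\alpha\in J_V^\AH$, together with $c_\ur$ if $\chi=1$.
\end{defn}

As $(q-1)\nu$ is prime to $p$, the pair $(i+j,p^j\nu)$ determines $(i,\nu)$. Therefore
\begin{equation}\label{eqn:count}
|J_V^\AH|\le\sum_i|\mathcal I_i|.
\end{equation}

\begin{prop}\label{prop:J}
A pair $(i,\nu)\in W$ lies in $J_V^\AH$ if and only if $p^j\nu\le\gamma_{i+j}$ for some $j\ge0$.
\end{prop}

\begin{proof}
Put $d_j:=\beta_{i+j}+s_{i+j}-p^j\nu$, so that the inequality reads $d_j\ge\delta_{i+j}$. By \eqref{eqn:Omega} we have $\chi|_{I_K}=\omega_i^{(q-1)\beta_i}$, so $d_0\in\ZZ$, and
\[
d_{j+1}-t_{i+j+1}=p(d_j-s_{i+j}).
\]
Suppose that the inequality holds for some $j$. As $\nu>0$, there is a largest such $j$. If $d_j<s_{i+j}$, then $d_j\in\mathcal I_{i+j}$. Otherwise $0\le t_{i+j+1}\le d_{j+1}<\delta_{i+j+1}\le p$ and $d_{j+1}\equiv t_{i+j+1}\bmod p$. Thus $d_{j+1}=t_{i+j+1}<r_{i+j+1}$, and $d_{j+1}\in\mathcal I_{i+j+1}$.

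Conversely, suppose that $d_j\in\mathcal I_{i+j}$. Then either $d_j\ge\delta_{i+j}$ or $d_j=t_{i+j}$. In the second case $p^j\nu=p\beta_{i+j-1}$. This forces $j\ge1$, and $d_{j-1}=s_{i+j-1}\ge\delta_{i+j-1}$.
\end{proof}

If the inequality holds for some $j\ge f$, then it holds for $j-f$, so Theorem \ref{thm:B} follows. In the exceptional case $t=0$ and $\gamma_i=ep/(p-1)$, so $J_V^\AH=W$; there the definition of $L_V^\AH$ just adjoins $c_{\mathrm{tr}}$.

\begin{prop}\label{prop:lower}
The set $L_V$ contains a subspace $\Lambda$ of dimension $\sum_i|\mathcal I_i|+\dim H^0(G_K,\FFpb(\chi))$.
\end{prop}

\begin{proof}
We share out the non-zero Hodge--Tate weights between two characters. The first character receives the weight $r_i$ at $\tau_{i,0}$ exactly when $t_i<r_i$, and it receives the weight $1$ at $s_i-\delta_i\in[0,e-1]$ of the other $\tau_{i,j}$. The second receives the rest. The totals above $\overline\tau_i$ are $s_i$ and $t_i$, so $\chi_1,\chi_2$ have crystalline lifts $\widetilde\chi_1,\widetilde\chi_2$ with these weights. The character $\widetilde\chi:=\widetilde\chi_1\widetilde\chi_2^{-1}$ is non-trivial, and has exactly $|\mathcal I_i|$ positive weights above $\overline\tau_i$.

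By \cite[Cor.~3.8.4]{bk90}, the dimension of $H^1_f$ of a non-trivial crystalline character is the number of its positive labelled weights. So the classes in $H^1(G_K,\O(\widetilde\chi))$ that are crystalline after inverting $p$ form a submodule $B$ of rank $\sum_i|\mathcal I_i|$. It contains the torsion and has torsion-free quotient. Hence $B/\varpi$ injects into $H^1(G_K,\FF(\chi))$, and $B[\varpi]\cong H^0(G_K,\FF(\chi))$. The space $\Lambda:=B\otimes_\O\FFpb$ thus has the stated dimension. It lies in $L_V$, since we may enlarge $\O$.
\end{proof}

\begin{thm}
$L_V=L_V^\AH$.
\end{thm}

\begin{proof}
Suppose first that we are not in the exceptional case. By \eqref{eqn:count} we have $\dim L_V^\AH\le\dim\Lambda$, so it suffices to prove that $L_V\subseteq L_V^\AH$. Let $c$ represent a class in $L_V$, and take $H$ and $h$ from Proposition \ref{prop:AS}. We must show that $c$ kills $u_\alpha$ for all $\alpha\notin J_V^\AH$, and that it kills $u_{\mathrm{cyc}}$ if $\chi=\overline\epsilon$.

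Let $\alpha=(i,\nu)\notin J_V^\AH$. By Proposition \ref{prop:J}, $p^j\nu>\gamma_{i+j}$ for all $j\ge0$. So the coefficient of $v^{-e_M\nu p^j}$ in $h_{i+j}$ is zero. As $\varphi^j(\lambda_\alpha)$ lies in the component $i+j$, Lemma \ref{lem:pairing} gives $\langle c,u_\alpha\rangle=0$.

Now let $\chi=\overline\epsilon$, and put $Q:=R/\mathfrak m^\flat R^+$. The map $\varphi-1$ is bijective on $\mathfrak m^\flat$, and is surjective on $C^\flat$ with kernel $\FFp$. So there is an exact sequence of discrete $G_M$-modules
\[
0\to\FF\to Q\xrightarrow{\varphi-1}Q\to0,
\]
with connecting maps $\partial$. Proposition \ref{prop:AS}(3) applies, and shows that the image $\overline h$ of $h$ lies in $Q^{G_M}$ and that $c|_{G_M}=-\partial\overline h$. Choose $b\in\overline l\subset\O_{C^\flat}$ with $b^{|l|}-b=1$. Then $\theta(g):=gb-b$ is a non-zero unramified class in $H^1(G_M,\FFp)$. The cocycle $\overline h\cup\theta$ is the coboundary of $b\overline h$, so
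\[
c|_{G_M}\cup\theta=-\partial(\overline h\cup\theta)=0.
\]
After trivialising $\mu_p$, the Kummer class of $u_{\mathrm{cyc}}$ is a multiple of $\theta$ (see the proof of Proposition \ref{prop:basis}). Up to sign, $\langle c,y\rangle$ is the invariant of the cup product of $c$ with the Kummer class of $y$ \cite[Ch.~XIV, \S\S1--2]{ser79}. Hence $\langle c,u_{\mathrm{cyc}}\rangle=0$, as required.

In the exceptional case we must show that every class lies in $L_V$. Here $t=0$ and $|\mathcal I_i|=e$. By the Euler characteristic formula, the space $\Lambda$ of Proposition \ref{prop:lower} is a hyperplane in $H^1(G_K,\FFpb(\overline\epsilon))$, for any choice of the lifts $\widetilde\chi_1,\widetilde\chi_2$. The character $\psi:=\epsilon\widetilde\chi^{-1}$ has trivial reduction. It is ramified, as it has weight $1-p$ at $\tau_{i,0}$.

Suppose that $\psi=1+a\widetilde z$, where $0\ne a\in\varpi\O$ and $\widetilde z\colon G_K\to\O$ has non-zero reduction $z\in\Hom(G_K,\FF)$. Then $\widetilde z$ is a cocycle with values in $\O(\psi)$ whose class is killed by $a$. Its cup product with any class in $H^1(G_K,\O(\widetilde\chi))$ is a torsion element of $H^2(G_K,\O(\epsilon))\cong\O$, and so is zero. By Tate duality, $\Lambda=z^\perp$.

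Fix a lift $\sigma\in G_K$ of Frobenius. An unramified twist of $\widetilde\chi_1$ lets us give $\psi(\sigma)$ any value with trivial reduction. Let $a_0$ generate the ideal generated by the $\psi(g)-1$ for $g\in I_K$, and let $z_\ur$ be the unramified homomorphism with $z_\ur(\sigma)=1$. Taking $a=a_0$ and $\psi(\sigma)=1+a_0\lambda$ gives $z=z_0+\overline\lambda z_\ur$, where $z_0$ is a fixed ramified homomorphism and $\overline\lambda\in\FFpb$ is arbitrary. Taking $a=\sqrt{a_0}$ and $\psi(\sigma)=1+a$ gives $z=z_\ur$. So every line in the plane spanned by $z_0$ and $z_\ur$ occurs. Any class in $H^1(G_K,\FFpb(\overline\epsilon))$ is orthogonal to one of these lines, and therefore lies in $L_V$.
\end{proof}

\begin{cor}
The set $L_V$ is a subspace, and $L_V^\AH$ does not depend on the choice of $M$ or of $\pi$.
\end{cor}

\begin{proof}
The space $L_V^\AH$ is a subspace by construction, and the definition of $L_V$ involves neither choice.
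\end{proof}

\end{document}
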